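# A Manifestly Supersymmetric Action for Closed Superstring Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract:** I construct a classical action for heterotic and Type II superstring field theory with manifest four-dimensional super-Poincaré invariance. It is gauge invariant to all orders, is real in Minkowski signature, and contains no picture-changing operators. Every physical state appears exactly once, including the Ramond-Ramond states, and the tree amplitudes are those of the RNS superstring. The price is an infinite set of auxiliary fields.

## 1. Problems with Previous Approaches

Spacetime supersymmetry controls much of what is known about superstring vacua, so one would like it to be manifest in the field theory action. For closed strings, such an action has not been available beyond the quadratic level.

The closed bosonic string has a non-polynomial action whose gauge invariance follows from identities among the string products [2]. RNS versions were found for the Neveu-Schwarz sectors in [3,4]. The Ramond sectors can be included either by adding a free string field [5] or by constraining the string field with picture-changing operators [6]. All these actions fix the picture of the string field. Since the supersymmetry generators carry picture $\pm\frac12$, supersymmetry is not manifest and has to be recovered from the non-linear gauge symmetry [7].

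For the open superstring, Berkovits avoided this difficulty by using the hybrid formalism and its twisted N=4 generators $(G^\pm,\tilde G^\pm)$ [8]. In [1] he proposed a closed string analog, but left two problems open. The first is that the interactions appear to require the constraint $(G^-_0-\hat G^-_0)V=0$, where hats denote right-movers. This constraint is not hermitian, since conjugation exchanges $G^-$ with $\tilde G^-$. The second is that neither the Ramond-Ramond sector nor a manifestly supersymmetric kinetic term could be obtained.

The closest later result that I know of is due to Berkovits and Portugal [9]. They found a manifestly supersymmetric quadratic action for the heterotic string. Their action is not real in Minkowski signature, and they left its interactions as an open problem.

In this paper, the following will be shown for the heterotic, Type IIA and Type IIB superstrings on any four-dimensional background of the hybrid formalism. These include Calabi-Yau compactifications and flat space.

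**(a)** The action (11) is gauge invariant to all orders and is real in Minkowski signature. The N=1 (heterotic) or N=2 (Type II) super-Poincaré algebra acts linearly on the string field and closes off shell.

**(b)** At non-zero four-momentum, its linearized cohomology is the semirelative RNS cohomology, with one copy of each sector. In particular, there is no extra free field.

**(c)** For any number of external states from any sectors, its tree amplitudes equal the RNS amplitudes, up to an overall constant and a phase for each external state.

As usual, non-linear expressions are power series in the string field, and sums over intermediate states are treated as in [2].

Several ingredients come from earlier work. The operator $G^+_0+\tilde G^+_0$ was introduced in [8], and solving the antighost constraint with a prepotential was used in [1,9]. Keeping all pictures, and the pair of homotopies used in section 5, are ideas from Kroyter's democratic open string theory [12]. The use of non-zero momentum to build homotopies compatible with the antighost follows [13]. Chern-Simons actions with auxiliary dimensions and boundary conditions are familiar from chiral forms and integrable models [15]. The new ingredients are a hermitian antighost, and supersymmetric boundary conditions which are preserved by all of its string products.

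## 2. String Products in the Hybrid Formalism

I first collect the facts needed from [8,10,11]. The left-moving fields are $x^m,\theta^\alpha,\bar\theta^{\dot\alpha},p_\alpha,\bar p_{\dot\alpha}$, a chiral boson $\rho$, and a $c=9$ N=2 theory with integer U(1) charges. Up to normalizations, the twisted generators are

$$
\begin{aligned}
G^+&=e^{\rho}d^2+G_C^+, & \tilde G^+&=e^{-2\rho+iH}\bar d^{\,2}+e^{-\rho}G_C^{++},\\
G^-&=e^{-\rho}\bar d^{\,2}+G_C^-, & \tilde G^-&=e^{2\rho-iH}d^2+e^{\rho}G_C^{--},
\end{aligned}\tag{1}
$$

and $J^{--}=e^{\rho-iH}$. Here $d_\alpha$ and $\bar d_{\dot\alpha}$ are the supersymmetric derivatives, and $e^{\pm iH}$ and $G_C^{\pm\pm}$ have internal charge $\pm3$ and $\pm2$. All these generators commute with the four-dimensional super-Poincaré algebra. The twisted stress tensor has no central charge, and $G^-,\tilde G^-,J^{--}$ are primaries of weight two.

The generators will be normalized so that

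$$
\begin{gathered}
\{G^+_0,G^-_n\}=\{\tilde G^+_0,\tilde G^-_n\}=L_n,\qquad \{G^-_m,\tilde G^-_n\}\propto(m-n)J^{--}_{m+n},\\
[G_0^+,J^{--}_n]=\tilde G^-_n,\qquad[\tilde G_0^+,J^{--}_n]=-G^-_n .
\end{gathered}\tag{2}
$$

All other brackets among $G_0^+,\tilde G^+_0,G^-_n,\tilde G^-_n,J^{--}_n$ vanish.

A field redefinition identifies this theory with the GSO-projected RNS string in the large Hilbert space, with all pictures included. It maps $(G^+_0,\tilde G^+_0,G^-)$ to $(Q_{BRST},\eta_0,b)$. The picture $P$ assigns the value $n$ to $e^{n\rho}$ and opposite values $\pm\frac12$ to $\theta$ and $\bar\theta$.

Let $w$ be the internal U(1) charge. The ghost number $g$ is $w$ plus the power of $e^\rho$, and I define $\tilde w=3g-w$. Unlike $P$, the charges $w$ and $\tilde w$ commute with spacetime supersymmetry. The two terms of each generator in (1) have the following charges:

| | $G^+$ | $\tilde G^+$ | $G^-$ | $\tilde G^-$ |
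|---|---|---|---|---|
| $w$ | $0,\,1$ | $3,\,2$ | $0,\,-1$ | $-3,\,-2$ |
| $\tilde w$ | $3,\,2$ | $0,\,1$ | $-3,\,-2$ | $0,\,-1$ |
| $P$ | $0$ | $-1$ | $0$ | $1$ |

A sphere correlator vanishes unless its total charges are

$$g=2,\qquad w=\tilde w=3,\qquad P=-1.\tag{3}$$

Hermitian conjugation reverses the twist, which can be restored by an SU(2) rotation of the N=4 algebra [8,10]. The combined operation $*$ is an antilinear involution which preserves the operator products, the twisted stress tensor and $g$. It exchanges $\theta$ with $\bar\theta$ and, for a suitable choice of phases, $G^\pm$ with $\tilde G^\pm$. Conjugation sends $(g,w)$ to $(-g,-w)$, and the rotation sends $(g,w)$ to $(-g,w-3g)$. So $*$ exchanges $w$ with $\tilde w$.

Now consider the $*$-invariant combinations

$$Q=G^+_0+\tilde G^+_0,\qquad B(z)=\tfrac12\big(G^-(z)+\tilde G^-(z)\big).\tag{4}$$

From (2),

$$Q^2=0,\qquad \{Q,B_n\}=L_n,\qquad\{B_m,B_n\}=0,\tag{5}$$

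where the last equation holds because the two cross terms are proportional to $m-n$ and $n-m$. So $B$ is a hermitian antighost for $Q$. The table shows that **$Q$ never lowers $w$ or $\tilde w$, and $B$ lowers each of them by at most three.**

For the Type II string, $\hat Q$ and $\hat B$ are defined in the same way. For the heterotic string, they are the bosonic BRST operator and antighost. Define

$$\mathcal Q=Q+\hat Q,\qquad B^\pm=B_0\pm\hat B_0,\qquad L^\pm=L_0\pm\hat L_0 .$$

Let $\mathcal H$ be the space of states with $L^-=0$ which involve only finitely many values of the charges $g,w,P$ and their right-moving partners. On $\mathcal H$, the operator $B^-$ is nilpotent and anticommutes with $\mathcal Q$. The two-point function will be written as $\langle\ ,\ \rangle$, with no ghost insertion.

Choose closed string vertices $\mathcal V_n$ as in [2], invariant under mirror reflection of the surface. For $A_1,\dots,A_n\in B^-\mathcal H$ and $n\ge2$, define $\mu_n\in\mathcal H$ and the string products by

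$$
\begin{gathered}
\langle A_0,\mu_n(A_1,\dots,A_n)\rangle=(2\pi i)^{2-n}\int_{\mathcal V_{n+1}}\Big\langle\prod_{a=1}^{2n-4}\big(dm^a\,\mathcal B_a\big)\,A_0A_1\cdots A_n\Big\rangle,\\
[A_1,\dots,A_n]=B^-\mu_n(A_1,\dots,A_n).
\end{gathered}\tag{6}
$$

Here $A_0\in\mathcal H$ is arbitrary, and $\mathcal B_a$ is the usual contour integral of $B$ and $\hat B$ for the modulus $m^a$. Defining $\mu_n$ requires a piecewise smooth choice of phase for the local coordinate at $A_0$, which drops out after applying $B^-$. Grassmann signs are as in [2], and will be written as $\pm$ when they play no role.

With $[A]=\mathcal QA$, these products satisfy the main identity of [2],

$$\sum\pm\big[A_{i_1},\dots,A_{i_k},[A_{j_1},\dots,A_{j_l}]\big]=0,\tag{7}$$

where the sum is over splittings of the inputs with $l\geq1$. Furthermore, $\langle\Phi_0,[A_1,\dots,A_n]\rangle$ is a graded symmetric function of $B^-\Phi_0,A_1,\dots,A_n$.

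The proof of these properties does not need a $c$ ghost, as was noted in [14]. Equation (5) implies that $\mathcal Q$ acts on the integrands as the exterior derivative on moduli space. The boundary of $\mathcal V_{n+1}$ consists of pairs of lower vertices sewn with an arbitrary twist angle. The integral over this angle supplies $B^-$ and the projector on $L^-=0$, so Stokes' theorem gives (7). The symmetry follows from that of $\mathcal V_{n+1}$.

These products do not yet give an action. If $\Psi=B^-\Phi$ has ghost number two, then $\langle\Phi,\mathcal Q\Psi\rangle$ has ghost number six. But a non-zero correlator needs total ghost number four for Type II and five for the heterotic string. The difference will be made up by form degree.

## 3. Supersymmetric Action for the Closed Superstring

Let $I$ be the square $0\le s,t\le1$ for Type II, and the interval $0\le s\le1$ for the heterotic string. In the heterotic case, everything involving $t$ should be ignored. Consider smooth differential forms on $I$ with values in $\mathcal H$, and define the degree to be total ghost number plus form degree. Extend the products (6) using the wedge product, and replace $\mathcal Q$ by

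$$D=d_I+\mathcal Q .$$

The identity (7) continues to hold.

Let $\mathcal P$ be the space of forms whose pullbacks to the edges of $I$ contain only states with

$$w\ge9\ \ (s=0),\qquad\tilde w\ge9\ \ (s=1),\qquad\hat w\ge9\ \ (t=0),\qquad\hat{\tilde w}\ge9\ \ (t=1).\tag{8}$$

The string field and the gauge parameter belong to

$$\mathcal L=B^-\mathcal P .$$

The string field $\Psi=B^-\Phi$ is Grassmann even and has degree two, and the gauge parameter $\Lambda$ has degree one. For Type II, the coefficient of $ds\,dt$ in $\Psi$ has ghost number zero. It plays the role of the field $V$ of [1], and now satisfies the hermitian constraint $B^-V=0$.

The conditions (8) have two essential properties. I check them at $s=0$, the other edges being identical.

First, $\mathcal L$ is closed under $D$ and under all the products. For $D$, this follows from $DB^-\Phi=-B^-D\Phi$ and the fact that $Q$ does not lower $w$. For the products, note that each $\Psi_i\in\mathcal L$ has $w\ge6$ on the edge and that (6) contains $2n-4$ antighosts. Since the anomaly (3) is the same on both sides of (6), the state $\mu_n(\Psi_1,\dots,\Psi_n)$ has

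$$w\ \ge\ 6n-3(2n-4)=12\tag{9}$$

on the edge, for every $n$. So $\mu_n\in\mathcal P$ and $[\Psi_1,\dots,\Psi_n]\in\mathcal L$.

Second, $D$ can be integrated by parts. For $\Phi\in\mathcal P$ and $\Psi\in\mathcal L$, the total $w$ on the edge is at least $15$, so (3) implies

$$\langle\Phi,\Psi\rangle\big|_{\partial I}=0 .\tag{10}$$

The action is

$$
\boxed{\,S=\int_I\Big(\tfrac12\langle\Phi,D\Psi\rangle+\sum_{n=2}^\infty\frac1{(n+1)!}\langle\Phi,[\Psi^n]\rangle\Big),\qquad\Psi=B^-\Phi .\,}\tag{11}
$$

It depends on $\Phi$ only through $\Psi$, because $D\Psi$ and $[\Psi^n]$ are in the image of $B^-$. Using (10) and the symmetry of the vertices,

$$\delta S=\int_I\langle\delta\Phi,\mathcal E\rangle,\qquad\mathcal E=D\Psi+\sum_{n\ge2}\frac1{n!}[\Psi^n].\tag{12}$$

Since $\delta\Phi$ is arbitrary in the interior of $I$, the equation of motion is $\mathcal E=0$ there, and on the edges by continuity.

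The gauge transformation is

$$\delta\Psi=D_\Psi\Lambda\equiv D\Lambda+\sum_{n\ge1}\frac1{n!}[\Psi^n,\Lambda],\qquad\Lambda=B^-\lambda,\quad\lambda\in\mathcal P .\tag{13}$$

It preserves $\mathcal L$ by (9). Equation (10) and the symmetry of the vertices give $\delta S=\pm\int_I\langle\lambda,D_\Psi\mathcal E\rangle$. This vanishes because $D_\Psi\mathcal E=0$ is the identity (7) with all inputs equal to $\Psi$.

To define the reality condition, let $\sigma(s,t)=(1-s,1-t)$, and let $\Phi^\dagger$ be the pullback of $\Phi^*$ by $\sigma$. This involution commutes with $D$ and $B^-$. It preserves (8), since it exchanges opposite edges and also exchanges $w$ with $\tilde w$.

It also commutes with the products. Because $B$ is hermitian, $*$ takes the correlator in (6) to the conjugate of the same correlator on the mirror surface. Reflection changes the orientation of $\mathcal V_{n+1}$ by $(-1)^{n-2}$, which cancels the sign from conjugating $(2\pi i)^{2-n}$.

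Finally, the phase of the sphere correlator can be chosen so that $\int_I\langle\Phi^\dagger,\Psi^\dagger\rangle$ is the complex conjugate of $\int_I\langle\Phi,\Psi\rangle$. So (11) is real when $\Psi^\dagger=\Psi$, and this condition is preserved by (13) with $\Lambda^\dagger=\Lambda$.

The super-Poincaré generators are contour integrals of conserved currents, so they leave sphere correlators invariant. They commute with $Q$, $B$, $w$, $\tilde w$ and their right-moving partners, in the graded sense. They therefore preserve (8) and each term of (11) separately. They act linearly on $\Psi$, and their algebra is the worldsheet algebra, which holds off shell. This proves (a).

## 4. Spectrum of the Action

Fix a four-momentum $p_m\ne0$. I first construct some homotopy operators, and then compute the cohomology of $D$ on $\mathcal L$ in three steps.

Let $y^m$ be the combination of $x^m$ and $\theta\sigma^m\bar\theta$ which has no singularity with $d_\alpha$. Take a linear combination $y=\ell_my^m$ such that $\oint\frac{dz}{2\pi i}\partial y=1$ at this momentum. By (1), the generators $G^+$, $\tilde G^-$ and $J^{--}$ have no singularity with $y$. The generators $G^-$ and $\tilde G^+$ have only simple poles with $y$, since $\bar D^2y=0$. Define

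$$
\begin{gathered}
\psi=[G^-_{-1},y],\qquad\chi=[\tilde G^+_0,y]=[Q,y],\\
h=\oint\frac{dz}{2\pi i}\,\psi,\qquad k=\oint\frac{dz}{2\pi i z}\,\chi,\qquad N=\{\tilde G^+_0,h\}.
\end{gathered}
$$

The operators $h$ and $k$ commute with $L_0$ and anticommute with the right-moving fermionic generators.

The simple pole implies $[G^-_0,y]=z\psi$. Using (2) and the Jacobi identity,

$$
\begin{aligned}
\{G^+_0,\psi\}&=[L_{-1},y]=\partial y, &\{\tilde G^-_0,\chi\}&=[L_0,y]=z\,\partial y,\\
\{G^-_0,\psi\}&=-z\{G^-_{-1},\psi\}=0, &\{G^-_0,\chi\}&=-z\{\tilde G^+_0,\psi\},\\
\{\tilde G^-_0,\psi\}&\propto[J^{--}_{-1},y]=0, &\{Q,\chi\}&=0 .
\end{aligned}
$$

Taking zero modes gives

$$
\begin{gathered}
\{\mathcal Q,h\}=1+N,\qquad\{G^-_0,h\}=\{\tilde G^-_0,h\}=0,\\
\{\mathcal Q,k\}=0,\qquad\{G^-_0,k\}=-N,\qquad\{\tilde G^-_0,k\}=1 .
\end{gathered}\tag{14}
$$

Only the first term of $G^-$ contributes to $h$, so $h$ has $w=0$ and $P=0$. Therefore $N$ raises $w$ by two or three, and has $P=-1$.

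Repeating the construction with $\bar y$, and with $G^\pm$ and $\tilde G^\pm$ exchanged, gives an operator $\tilde h$. It has $\tilde w=0$ and $P=1$, anticommutes with $G^-_0$ and $\tilde G_0^-$, and satisfies $\{\tilde G^+_0,\tilde h\}=1$. So $\{\mathcal Q,\tilde h\}=1+\tilde N$, where $\tilde N$ raises $\tilde w$ and has $P=1$. For Type II, there are also right-moving versions of these operators.

**The first step** is to show that the boundary conditions do not change the cohomology. Impose them one at a time. Let $\mathcal C$ be the forms satisfying some of the conditions at the other edges, and let $\mathcal C'\subset\mathcal C$ also satisfy the condition at $s=0$.

The operator $(1-s)h$ preserves both spaces. This is because it has $w=0$, vanishes at $s=1$, and carries no right-moving charge. So

$$R=1-\{D,(1-s)h\}$$

preserves both spaces and commutes with $D$. Its pullback to $s=0$ is $-N$, which raises $w$. Hence every element of $\mathcal C$ is mapped into $\mathcal C'$ by a sufficiently high power of $R$.

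On the quotient $\mathcal C/\mathcal C'$, a closed element $a$ differs from $Ra$ by an exact one, and $R^ja=0$ for large $j$. So the quotient has no cohomology. Since $h$ anticommutes with $B^-$, the same argument applies to $B^-\mathcal C/B^-\mathcal C'$. The edge $s=1$ is treated using $s\tilde h$, and the edges $t=0,1$ using the right-moving operators.

With the boundary conditions removed, the Poincaré lemma shows that evaluation at any point of $I$ gives isomorphisms

$$H(\mathcal P,D)\cong H(\mathcal H,\mathcal Q),\qquad H(\mathcal L,D)\cong H(B^-\mathcal H,\mathcal Q).\tag{15}$$

**The second step** is to replace $B$ by the RNS antighost. Let $B^-_\tau$ be defined like $B^-$, but using $(1-\tau)G^-+\tau\tilde G^-$ on each supersymmetric side. So $B^-_{1/2}=B^-$, and $B^-_0$ is the RNS operator $b_0-\hat b_0$. From (14),

$$(1-\tau)\{\mathcal Q,h\}+\{B^-_\tau,k\}=1 .$$

Any closed $a\in B^-_\tau\mathcal H$ therefore satisfies

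$$a=(1-\tau)\,\mathcal Q(ha)+B^-_\tau(ka),\tag{16}$$

where $ha\in B^-_\tau\mathcal H$ and $ka$ is closed. So every class is $B_\tau^-$ of a closed state.

Furthermore, if $a=\mathcal Qe$ for some $e\in\mathcal H$, the last term of (16) is $\mathcal Q(B^-_\tau ke)$. So $a$ is already exact within $B_\tau^-\mathcal H$. Together these statements imply

$$H(B^-_\tau\mathcal H,\mathcal Q)\cong B^-_\tau\,H(\mathcal H,\mathcal Q)\subset H(\mathcal H,\mathcal Q).\tag{17}$$

The right-hand side is independent of $\tau$, because $\tilde G^-_0-G^-_0=[Q,J^{--}_0]$ acts trivially on cohomology. One can therefore set $\tau=0$. The existence of $c_0$ then implies that $B^-_0\mathcal H$ is the kernel of $b_0-\hat b_0$.

**The third step** is to remove the extra pictures. In RNS variables, $\mathcal Q=Q_B+\eta_0+\hat\eta_0$, where $Q_B$ is the total BRST operator. Let $\mathcal S$ be the semirelative small Hilbert space, summed over pictures. Since $\xi_0$ and $\hat\xi_0$ anticommute with $b_0-\hat b_0$, the complex to be studied is

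$$\mathcal S\oplus\xi_0\mathcal S\oplus\hat\xi_0\mathcal S\oplus\xi_0\hat\xi_0\mathcal S .$$

For $a\in\mathcal S$,

$$\mathcal Q(\xi_0a)=(1+X)a-\xi_0Q_Ba,\qquad X=\{Q_B,\xi_0\},$$

and similarly for $\hat\xi_0$.

Berkovits and Zwiebach proved that at non-zero momentum, in every sector, $X$ is an isomorphism between the semirelative cohomologies in adjacent pictures [13]. Their inverse is built from $\oint e^{-\phi}\psi^m$ for one direction with $p^m\neq0$. So the result holds after compactification, and also holds without the semirelative condition. It follows that $H(\mathcal S,Q_B)$ consists of Laurent polynomials in $X$ and $\hat X$, with coefficients in the cohomology at one fixed picture for each sector.

Now filter by the number of $\xi$ zero modes and take the $Q_B$ cohomology first. What remains is the Koszul complex of $1+X$ and $1+\hat X$ acting on Laurent polynomials. Its cohomology has no $\xi$ zero modes and is obtained by setting $X=\hat X=-1$. This leaves one copy of the fixed-picture cohomology of each sector, at the same ghost number, which proves (b).

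The same argument without the semirelative condition shows that $H(\mathcal H,\mathcal Q)$ is spanned by BRST-invariant states of definite picture in the small Hilbert space.

## 5. Tree Amplitudes of the Action

Since $\{D,B^+\}=L^+$, the equation of motion is solved perturbatively by iterating

$$\Psi=\Psi_0-\frac{B^+}{L^+}\sum_{n\ge2}\frac1{n!}[\Psi^n],\qquad D\Psi_0=0 .$$

I take generic momenta, so that no internal line is on shell. The operator $B^+$ does not preserve all of $\mathcal L$. However, $B^+[\Psi^n]=-B^-B^+\mu_n$, and (9) shows that $B^+\mu_n$ satisfies (8). So the iteration stays in $\mathcal L$.

By (15) and (17), the external states can be chosen as $B^-\Phi_i$ with $\Phi_i\in\mathcal P$ and $D\Phi_i=0$. The $n$-point amplitude is

$$M_n=\int_IF(\Phi_1,\dots,\Phi_n),\tag{18}$$

where $F$ is the sum of tree diagrams with external legs $B^-\Phi_i$. These diagrams cover the moduli space of the $n$-punctured sphere [2]. To keep track of the normalization of states, I include the case $n=2$ with $F=\langle\Phi_1,B^-\Phi_2\rangle$.

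Two properties of $F$ will be needed. The first is the Ward identity

$$d_IF(\Phi_1,\dots,\Phi_n)=\sum_i\pm F(\Phi_1,\dots,D\Phi_i,\dots,\Phi_n),\tag{19}$$

which holds for arbitrary arguments. As usual, the terms produced by (7) cancel against those from $\{\mathcal Q,B^+/L^+\}=1$.

The second is that $F$ vanishes on any edge where all its arguments satisfy (8). For $n\ge3$, each diagram contains $3n-6$ antighosts, so the relevant charge is at least $9n-3(3n-6)=18$. This contradicts (3). For $n=2$, the property is (10).

Now define

$$O=h\sum_{j\ge0}(-N)^j,\qquad\tilde O=\tilde h\sum_{j\ge0}(-\tilde N)^j,\qquad K=O-\tilde O .$$

These satisfy $\{\mathcal Q,O\}=\{\mathcal Q,\tilde O\}=1$ and $\{\mathcal Q,K\}=0$. They do not preserve $\mathcal H$, since they involve infinitely many pictures. But they can act on one argument of $F$, because picture conservation selects finitely many terms. Note that $O$ does not lower $w$, and $\tilde O$ does not lower $\tilde w$.

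Writing $\Phi_n=D(O\Phi_n)$ and using (19), the integrand of (18) becomes

$$\pm\,d_IF(\Phi_1,\dots,\Phi_{n-1},O\Phi_n).$$

The edges $s=0$, $t=0$ and $t=1$ do not contribute, since $O\Phi_n$ satisfies (8) there. On the edge $s=1$, one can replace $O$ by $K$, since $\tilde O\Phi_n$ satisfies (8) there. Repeating this argument for the remaining $t$ integral with the right-moving operator $\hat K$,

$$M_n=\pm F(\varphi_1,\dots,\varphi_{n-1},\hat KK\varphi_n),\tag{20}$$

where $\varphi_i$ is the value of $\Phi_i$ at $s=t=1$. By (19), this depends only on the classes of the $\varphi_i$ in $H(\mathcal H,\mathcal Q)$. So they can be taken to be BRST-invariant states in the small Hilbert space, with definite pictures $(P_i,\hat P_i)$.

The next step is to replace $B$ by $b=G^-$ in (20). On each supersymmetric side, consider

$$\mathbf B=(1-\tau)G^-+\tau\tilde G^-+d\tau\,J^{--},\qquad0\le\tau\le\tfrac12 .$$

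By (2), the pair $(d_\tau+Q,\mathbf B)$ satisfies (5). So the products, the diagrams and the Ward identity can all be constructed with $\mathbf B$. For closed, $\tau$-independent arguments, the Ward identity says that the zero-form part of $F$ is independent of $\tau$. At $\tau=0$, $F$ is the moduli space integral of the large Hilbert space RNS correlator with ordinary $b$-ghost insertions.

It remains to identify $K\varphi$ for a BRST-invariant state $\varphi$ in the small Hilbert space. Write $K=\sum_{j\in\mathbb Z}K_j$, where $K_j$ has picture $j$ and $K_1=-\tilde h$. Decomposing $\mathcal QK\varphi=0$ by picture gives $\hat\eta_0K_j\varphi=0$ and

$$\varphi^{(j)}\equiv-\eta_0K_{j+1}\varphi=Q_BK_j\varphi .$$

So $\varphi^{(j)}$ is a BRST-invariant state in the small Hilbert space, and $\varphi^{(0)}=\eta_0\tilde h\varphi=\varphi$.

Since $K_{j+1}\varphi$ differs from $-\xi_0\varphi^{(j)}$ by a state in the small Hilbert space, $\varphi^{(j+1)}$ is cohomologous there to $-X\varphi^{(j)}$. Hence $\varphi^{(j)}$ represents $(-X)^j\varphi$ for every integer $j$. The same argument applies to $\hat K$.

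In (20), only the last argument can supply the zero modes of $\xi$ and $\hat\xi$. Removing them reduces the correlator to the small Hilbert space, and one finds

$$M_n=\pm(-1)^{j+l}\,M_n^{RNS}\big(v_1,\dots,v_{n-1},X^j\hat X^lv_n\big),\qquad v_i=(b_0-\hat b_0)\varphi_i,\tag{21}$$

where $j=-2-\sum_iP_i$ and $l=-2-\sum_i\hat P_i$. The right-hand side is the standard sphere amplitude with total picture $-2$ on each supersymmetric side [16].

The factor $(-1)^{j+l}$ equals $\prod_ie^{i\pi(P_i+\hat P_i)}$. The remaining sign comes from moving a fixed number of odd operators past $n-1$ legs of equal parity, so it has the form $\pm(\pm1)^n$. Up to an overall sign, both factors can be absorbed in phases of the external states, which proves (c). The case $n=2$ shows that the bilinear form of the action reduces on cohomology to the RNS bilinear form, so no physical state drops out of (11).

I close with the scope of these results. The gauge invariance in section 3 used only (5) and bounds on charges, so it extends to any critical N=2 theory, such as the self-dual string. One adjoins a Laurent variable $u$ for each side and takes $Q=G^+_0+u\tilde G^+_0$ and $B=\frac12(G^-+u^{-1}\tilde G^-)$. The charge $w$ is then the power of $u$, $\tilde w=g-w$, and correlators are defined by the coefficient of $u$.

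The action (11) is classical, and its zero-momentum cohomology has not been computed. Only four-dimensional super-Poincaré invariance is manifest. I have not shown that the auxiliary fields can be eliminated to leave finitely many string fields, as in [8,9].

For Type II, I also have no analog of $c_0^-$ for the hermitian operator $B^-$. So the kinetic term has to be written with the prepotential $\Phi$, as in Kodaira-Spencer theory [17], and prepotentials with the same $\Psi$ are identified. Extending (11) to loops would require a prescription for the sum over pictures in each loop, which is left open.

## References

[1] N. Berkovits, *A new approach to superstring field theory*, hep-th/9912121.

[2] B. Zwiebach, *Closed string field theory: quantum action and the B-V master equation*, hep-th/9206084.

[3] N. Berkovits, Y. Okawa and B. Zwiebach, *WZW-like action for heterotic string field theory*, hep-th/0409018.

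[4] T. Erler, S. Konopka and I. Sachs, arXiv:1403.0940; H. Matsunaga, arXiv:1407.8485.

[5] A. Sen, *BV master action for heterotic and type II string field theories*, arXiv:1508.05387.

[6] H. Kunitomo and T. Sugimoto, arXiv:1911.04103; Y. Gen, H. Kunitomo and J. Totsuka, arXiv:2611.07635.

[7] A. Sen, *Gauge invariant 1PI effective superstring field theory: inclusion of the Ramond sector*, arXiv:1501.00988.

[8] N. Berkovits, *Super-Poincaré invariant superstring field theory*, hep-th/9503099.

[9] N. Berkovits and U. M. Portugal, *Heterotic string field theory with manifest spacetime supersymmetry*, arXiv:2412.15343.

[10] N. Berkovits, *A new description of the superstring*, hep-th/9604123.

[11] N. Berkovits and C. Vafa, *N=4 topological strings*, hep-th/9407190.

[12] M. Kroyter, *Superstring field theory in the democratic picture*, arXiv:0911.2962; S. Giaccari and M. Kroyter, arXiv:2403.01552.

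[13] N. Berkovits and B. Zwiebach, *On the picture dependence of Ramond-Ramond cohomology*, hep-th/9711087, section 2.

[14] T. Kimura, J. Stasheff and A. A. Voronov, *On operad structures of moduli spaces and string theory*, hep-th/9307114.

[15] N. Berkovits and C. Hull, hep-th/9712007; K. Costello and M. Yamazaki, arXiv:1908.02289.

[16] D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B271 (1986) 93.

[17] M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, hep-th/9309140.
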